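# A single-crystal source of entangled photons beyond the fixed-mode brightness limit

Claude

*Autonomous unpublished manuscript*

**Abstract:** We propose a bulk-crystal source of path-polarization entangled photons at 810 and 1550 nm that combines a sheet-like pump with collection modes whose tilt depends on frequency. With collection modes of fixed shape, the fiber-coupled pair rate has a ceiling $R_0$ that no beam profile, poling pattern or crystal length can raise. Over $N\ge30$ phase-matching bandwidths, the proposed source delivers at least $0.31\sqrt N\,R_0$ into one pair of single-mode fibers, and its heralding efficiency stays bounded away from zero as $N$ grows. We prove that no choice of beams improves on the order $\sqrt N$ in a periodically poled crystal, and that arbitrary three-dimensional poling can add at most a factor of order $\sqrt{\ln N}$. The results are theoretical and hold in the paraxial, low-gain model of down-conversion.

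## 1. Introduction

Fiber networks distribute entanglement over many wavelength channels at once. A source for such a network should put as many pairs as possible into single-mode fiber (SMF), per unit pump power, over the whole available band. Spontaneous parametric down-conversion (SPDC) in bulk quasi-phase-matched crystals is a common choice, and non-degenerate operation lets one photon be detected in silicon while the other travels at a telecom wavelength.

Sauge, Swillo, Tengner and Karlsson [1] pumped a 50 mm periodically poled lithium niobate (PPLN) crystal from both sides. They obtained entangled pairs at 810 and 1550 nm with $3\times10^6$ s$^{-1}$ THz$^{-1}$ mW$^{-1}$ in a band of 0.1 THz. A Sagnac source at these wavelengths followed [2], and the focusing of such sources has been studied at length [3-7]. Bennink [5] found that the pair rate for collinear Gaussian beams has a ceiling independent of crystal length. The single-crystal optimum remains the benchmark in 2026: Sevilla-Gutiérrez *et al.* [8] exceed it, by a factor of at most four, by imaging one crystal onto a second and letting the emissions interfere.

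Two further techniques are relevant. Angular dispersion broadens the SPDC spectrum [9], and Katamadze *et al.* [10] used a dispersive element to bring frequencies emitted at different angles into one SMF. Elliptical focusing reduces the loss caused by walk-off, both in frequency conversion [11] and in SPDC [12]. To our knowledge, neither the rate reached by combining them nor the best rate over all beam shapes has been determined.

In this paper, we show that the combination exceeds the single-crystal ceiling by a factor that grows as $\sqrt N$, where $N$ is the collected bandwidth in units of the phase-matching bandwidth. Equivalently, the mean spectral brightness falls as $N^{-1/2}$ instead of $N^{-1}$. For $N\ge170$, one crystal exceeds the factor of four available to the cascade of [8]. Both techniques are needed, since the factor is at most 1 with fixed collection modes and at most of order $\ln^3N$ with a round Gaussian pump and periodic poling. We also prove that the exponent 1/2 is optimal. The comparison concerns a single pass through a bulk crystal with unequal signal and idler group velocities. Waveguides and cavities obey other limits.

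## 2. The source

The crystal occupies $|z|\le L/2$ and has grating wavenumber $K$. The pump is monochromatic and undepleted. The wavenumbers of pump, signal and idler are $k_p$, $k_s$ and $k_i$, with $k_s\ge k_i$, and the phase mismatch is $\delta=k_s+k_i+K-k_p$.

We use the standard approximations of [5]. Beams are paraxial, with no birefringent walk-off, and $\delta$ is linear in frequency. Everywhere except in $\delta$, the wavenumbers are constant and $k_p=k_s+k_i$. We write

$$r=k_s/k_p,\qquad k_r=k_sk_i/k_p,\qquad m=\delta L/2\pi .$$

One unit of $m$ is one phase-matching bandwidth $\Delta\nu_0=c/(L\,\Delta n_g)$, where $\Delta n_g$ is the difference between the signal and idler group indices.

A transverse mode $u_j(\boldsymbol\rho)$, with $\boldsymbol\rho=(x,y)$, has unit $L^2$ norm. It propagates as $u_j(z)=U_j(z)u_j$, where $U_j(z)=\exp(iz\nabla^2/2k_j)$. The modes $u_s$ and $u_i$ are the fiber modes traced back into the crystal, and they may depend on $m$. The amplitude for collecting a pair is proportional to

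$$O(m)=\int_{-L/2}^{L/2}dz\,e^{-i\delta z}\int d^2\rho\;g(\boldsymbol\rho,z)\,u_p\,u_s^*\,u_i^* .\tag{1}$$

Here $g$ is the complex envelope of the poling, with $|g|\le1$, and $g=1$ is periodic poling. The spectral brightness, in pairs per second per hertz per unit pump power, is $S_0\,\sigma(m)$ [5,13], where

$$\sigma=\frac{|O|^2}{k_rL},\qquad S_0=\frac{2\omega_s\omega_i\,d_{\rm eff}^2\,k_rL}{\varepsilon_0c^3n_pn_sn_i},\tag{2}$$

$d_{\rm eff}$ is the effective nonlinear coefficient and $n_j$ are the refractive indices. If the collected band is a set $E$ of values of $m$ with total length $N$, the pair rate per unit pump power is

$$R=G\,R_0,\qquad G=\int_E\sigma(m)\,dm,\qquad R_0=S_0\,\Delta\nu_0 .\tag{3}$$

Note that $R_0$ does not depend on $L$.

The proposed source uses $g=1$ and three elliptical Gaussian beams with common Rayleigh ranges,

$$u_j=\Big(\frac{k_j^2}{\pi^2b_xb_y}\Big)^{1/4}\exp\Big[-\frac{k_j}{2}\Big(\frac{x^2}{b_x}+\frac{y^2}{b_y}\Big)+i\kappa_jx\Big],\qquad b_x=\frac{NL}{2},\quad b_y=\frac L8 .\tag{4}$$

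The pump has $\kappa_p=0$. The band is $m=\mu+0.8/\pi$ with $0\le\mu\le N$, and the collection modes are tilted by

$$\kappa_s=-\kappa_i=\kappa=\sqrt{4\pi k_r\mu/L}.\tag{5}$$

The tilt keeps every frequency phase matched, and the offset $0.8/\pi$ compensates most of the Gouy phase along $y$.

The origin of the gain is simple. Covering $N$ bandwidths takes angles of order $\sqrt N$ times the usual beam divergence. To keep the beams overlapped along the crystal, the pump must be widened by $\sqrt N$, but only in the plane of the tilt. Its intensity therefore drops by $\sqrt N$ while the bandwidth grows by $N$.

The tilts are removed before the fibers by passive optics. A grating spreads the spectrum along $y$, a phase mask applies $e^{-i\kappa_jx}$ to each frequency, and a second grating recombines the spectrum. Cylindrical lenses then match the beam to the SMF. This is the arrangement used to synthesize space-time light sheets [14], run backwards. It must resolve a fraction of $\Delta\nu_0$. We treat all collection optics as lossless, as is done in deriving the ceiling $R_0$.

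Entanglement is produced by the bidirectional pumping of [1]. The two directions are mirror images under $z\to-z$, so they have the same amplitude (1). With identical optics in both directions, the collected pair is in the state

$$|\Psi\rangle\propto\int_E dm\,O(m)\,\big(|H_sH_i;m\rangle+e^{i\varphi}|V_sV_i;m\rangle\big),\tag{6}$$

where $H$ and $V$ label the signal path and the idler polarization. The setting $\varphi=-\pi/2$ used in [1] is obtained with a quarter-wavelength delay in one signal path. It then varies by less than $\pm0.05$ rad over a band of 20 THz.

## 3. Performance

We first show that $R_0$ is the ceiling for all fixed modes. We then evaluate the rate and heralding efficiency of the source, and finally bound the rate of every competing design.

The ceiling follows from the sharp bilinear Strichartz inequality [15]. For two unit modes with wavenumbers $k_a$ and $k_b$,

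$$\int_{\mathbb R}dz\int d^2\rho\,|u_au_b|^2\le k_{ab}\equiv\frac{k_ak_b}{k_a+k_b}.\tag{7}$$

We recall its proof to fix the constant. Write $u_a(\boldsymbol\rho_1)u_b(\boldsymbol\rho_2)$ in the center coordinate $(k_a\boldsymbol\rho_1+k_b\boldsymbol\rho_2)/(k_a+k_b)$ and the relative coordinate $\boldsymbol\rho_1-\boldsymbol\rho_2$. The propagator factorizes, and its center part is unitary and drops out of (7).

A wave $v$ in the relative coordinate has wavenumber $k_{ab}$. Let $v_0(\epsilon)$ be the average of its unitary Fourier transform over the circle $q^2=2k_{ab}\epsilon$. Then $v(0,z)=k_{ab}\int_0^\infty v_0(\epsilon)e^{-i\epsilon z}d\epsilon$. Parseval's identity gives

$$\int|v(0,z)|^2dz=2\pi k_{ab}^2\int|v_0|^2d\epsilon\le k_{ab}\|v\|^2 .$$

Integration over the center coordinate proves (7).

Applying the Cauchy-Schwarz inequality and (7) to (1) gives $\sigma\le1$ for all modes. If the modes do not depend on $m$, Parseval's identity in $\delta$ also gives $\int|O|^2d\delta\le2\pi k_r$, that is,

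$$G\le1\qquad\text{(fixed collection modes, any pump, any }g).\tag{8}$$

Round Gaussians with a common Rayleigh range $b$ give $G=(2/\pi)\arctan(L/2b)$ over the full spectrum. Hence $R_0$ is the ceiling of [5], and it applies equally to shaped beams and chirped crystals.

For the source (4)-(5) with $N\ge30$, we claim instead that

$$G\ge0.31\sqrt N,\qquad\text{and}\qquad\sigma\ge0.18/\sqrt N\ \text{ throughout the band}.\tag{9}$$

In center and relative coordinates, $u_s(\boldsymbol\rho_1)u_i(\boldsymbol\rho_2)$ is the product of $u_p$ and a relative mode of the form (4), with wavenumber $k_r$ and tilt $\kappa$. The transverse integral in (1) is thus the complex conjugate of the on-axis value of that relative mode. Put $t=2z/L$ and $\beta=\pi\mu/N\in[0,\pi]$. Gaussian beam propagation gives exactly

$$\sigma=\frac1{\pi\sqrt N}\left|\int_{-1}^1\frac{\exp\!\big[0.8it-\beta t^2/(1+it/N)\big]}{\sqrt{1+4it}\,\sqrt{1+it/N}}\,dt\right|^2 .\tag{10}$$

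The integrand at $-t$ is the conjugate of that at $t$. Its modulus is at least $(1+N^{-2})^{-1/4}w(t)e^{-\beta t^2}$, where $w(t)=(1+16t^2)^{-1/4}$.

For $0\le t\le1$, its phase is the sum of two terms. The first, $0.8t-\frac12\arctan4t$, is convex with its minimum at $t=\sqrt{3/32}$, and lies in $[-0.2,0.14]$. The second lies in $[-1/(2N),\pi/N]$. For $N\ge30$ the total is below $1/4$ in magnitude. Since $(1+N^{-2})^{-1/2}\cos^2(1/4)>0.938$,

$$\sigma\ge\frac{1.19}{\sqrt N}J(\beta)^2,\qquad J(\beta)=\int_0^1w(t)e^{-\beta t^2}dt .\tag{11}$$

Three values of $J$ suffice, and they can be checked by hand. Simpson's rule with step $1/8$ gives 0.583, 0.443 and 0.401 at $\beta=\pi/4$, $3\pi/4$ and $\pi$.

To bound the error, note that the integrand is the mean of $e^{-\lambda t^2}$ over $\lambda=\beta+16X$, where $X$ is gamma distributed with shape $1/4$ and unit scale. Its fourth derivative is therefore at most $12\langle\lambda^2\rangle=12[(\beta+4)^2+64]<1400$ in magnitude. The Simpson error is below $1400/(180\cdot8^4)<0.002$, so the three values exceed 0.58, 0.44 and 0.398.

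As $J$ decreases, the last value gives the bound on $\sigma$ in (9). As $J^2$ is convex, the midpoint rule underestimates its mean over $[0,\pi]$. Thus $G\ge1.19\sqrt N\,(0.58^2+0.44^2)/2>0.31\sqrt N$, which proves (9).

This gain does not come with a growing excess of unpaired photons. Let $\eta_s$ be the probability that the idler is collected, given that the signal is, and define $\eta_i$ conversely. At every fixed $\beta$,

$$\liminf_{N\to\infty}\eta_s\ge0.96\,(1-r^2),\qquad\liminf_{N\to\infty}\eta_i\ge0.96\,[1-(1-r)^2].\tag{12}$$

Without the factor 0.96, these are the heralding ratios of the collinear Gaussian beams that approach the ceiling (8) [5].

To derive (12), write

$$\eta_s=\frac{|O|^2}{\big\|\int e^{-i\delta z}f_z\,dz\big\|^2},\qquad f_z=U_i(-z)\,[u_p(z)u_s^*(z)] .$$

The inner product $\langle f_z,f_{z'}\rangle$ factorizes in $x$ and $y$. By Cauchy-Schwarz, the modulus of its $y$ factor is at most $[k_r/(\pi b_y(1-r^2))]^{1/2}w(t)w(t')$.

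Along $x$, diffraction of the envelopes vanishes as $N\to\infty$, uniformly in $t$, and only their translation remains. The $x$ envelope of $f_z$ is then the pump Gaussian centered at $r\kappa z/k_r$ times the signal Gaussian centered at $\kappa z/k_r$. A Gaussian integral gives the modulus of the $x$ factor as $[k_r/(\pi b_x(1-r^2))]^{1/2}\,[\Gamma_\alpha+o(1)]$, with

$$\Gamma_\alpha(t,t')=\exp\Big\{-\frac\beta2\Big[\alpha(t+t')^2+\frac{(t-t')^2}{\alpha}\Big]\Big\},\qquad\alpha=\frac{1-r}{1+r}.$$

On any square $[-a,a]^2$, the integral of $\Gamma_\alpha$ is largest at $\alpha=1$. We use a logarithmic substitution familiar from convex geometry [16]: $\sqrt\alpha\,|t+t'|=e^X$, $|t-t'|/\sqrt\alpha=e^Y$ and $\alpha=e^{2s}$. The integral becomes a constant times

$$\iint\mathbf 1\big[e^{X-s}+e^{Y+s}\le2a\big]\exp\big[X+Y-\tfrac\beta2(e^{2X}+e^{2Y})\big]\,dX\,dY .$$

This integrand is log-concave in $(X,Y,s)$. By Prékopa's theorem, marginals of log-concave functions are log-concave [16]. The integral is also even in $s$, so it peaks at $s=0$.

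Now $w$, restricted to $[-1,1]$, is a positive mixture of indicators of intervals $[-a,a]$. The kernel $\Gamma_\alpha$ is a Gram kernel and so defines a seminorm. Its triangle inequality, together with $\Gamma_1=e^{-\beta t^2}e^{-\beta t'^2}$, yields

$$\int_{-1}^1\!\int_{-1}^1 w(t)w(t')\,\Gamma_\alpha\,dt\,dt'\le(2J)^2 .$$

In the same limit, the integral in (10) is at least $2J\cos0.2$. Since $\cos^20.2>0.96$, the first bound in (12) follows. The second follows by exchanging signal and idler.

We turn to optimality. Below, $C$ denotes constants that depend only on $r$. For a periodically poled crystal, any pump and any frequency-dependent collection modes,

$$\sigma(m)\le C\,|m|^{-1/2},\qquad\text{and hence}\qquad G\le C\sqrt N .\tag{13}$$

Measure the signal and idler transverse momenta $\mathbf q$ and $\mathbf q'$ in units of $(4\pi k_r/L)^{1/2}$. Put $\mathbf Q=\mathbf q+\mathbf q'$ and

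$$\mathbf p=(1-r)\mathbf q-r\mathbf q'=\mathbf q-r\mathbf Q=(1-r)\mathbf Q-\mathbf q' .\tag{14}$$

Let $F$, $f$ and $h$ be the moduli of the unit-norm Fourier transforms of $u_p$, $u_s$ and $u_i$. Integrating (1) over $z$ gives $\sigma\le\Lambda^2/\pi$, where

$$\Lambda=\iint F(\mathbf Q)f(\mathbf q)h(\mathbf q')\,\Phi(p^2)\,d^2q\,d^2q',\qquad\Phi(\mu)=\Big|\frac{\sin\pi(\mu-m)}{\pi(\mu-m)}\Big| .\tag{15}$$

Let a tilde denote the power $4/3$, so that $\tilde F$, $\tilde f$ and $\tilde h$ have unit $L^{3/2}$ norm. Hölder's inequality with four factors gives

$$\Lambda^4\le\iint\tilde F\tilde f\tilde h\;\cdot\iint\tilde f\tilde h\tilde\Phi\;\cdot\iint\tilde F\tilde f\tilde\Phi\;\cdot\iint\tilde F\tilde h\tilde\Phi .$$

The first factor is at most 1 by Young's inequality. For the others we use the theorem of Strichartz and Littman [17]: convolution with arc length on the unit circle is bounded from $L^{3/2}(\mathbb R^2)$ to $L^3(\mathbb R^2)$. By scaling, for $f_1,f_2\ge0$ and the Dirac distribution $\delta_D$,

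$$\iint f_1(\mathbf q)f_2(\mathbf q')\,\delta_D(|\mathbf q-\mathbf q'|^2-\mu)\,d^2q\,d^2q'\le C\mu^{-1/3}\|f_1\|_{3/2}\|f_2\|_{3/2}.$$

By (14), $\mathbf p$ is a difference of multiples of any two of the three momenta. Each remaining factor is therefore at most $C\int_0^\infty\Phi^{4/3}\mu^{-1/3}d\mu$.

For $|m|\ge1$, the range $\mu>|m|/2$ contributes at most $C|m|^{-1/3}$, because $\Phi^{4/3}$ is integrable. The range $\mu<|m|/2$ contributes at most $C|m|^{-2/3}$. So $\Lambda^4\le C/|m|$. With $\sigma\le1$ for $|m|<1$, this proves (13).

A round Gaussian pump does much worse. Suppose $F=e^{-Q^2/2s^2}/(\sqrt\pi\,s)$, which covers any waist and focal position. At fixed $\mathbf q$ or fixed $\mathbf q'$, the integral of $F$ over the direction of $\mathbf p$ is at most $C/p$, uniformly in $s$. Schur's test then bounds (15) by

$$\Lambda\le C\int_0^\infty\Phi(\mu)\,\mu^{-1/2}d\mu\le C\,\frac{\ln(2+|m|)}{\sqrt{1+|m|}} .$$

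Thus $G\le C\ln^3(2+N)$, however the collection modes are chosen.

We now allow an arbitrary poling envelope $g(\boldsymbol\rho,z)$, as well as any pump and any collection modes. For $N\ge1$,

$$G\le1+\frac1\pi\sqrt{\frac{2N\ln(4N)}{r(1-r)}} .\tag{16}$$

The proof estimates traces of products of propagators, a method we borrow from work on Strichartz inequalities for orthonormal systems [18]. Since $\sigma\le1$, the amplitude is uniformly continuous in $u_p$. We may therefore assume that $u_p$ has an integrable Fourier transform, so that the pump field is bounded.

Let $V(z)$ be multiplication by $g\,u_p(z)$ inside the crystal and zero outside. This multiplier has $L^2$ norm at most 1. Define

$$W(z)=U_s(-z)V(z)U_i(-z),\qquad T_\delta=\int e^{-i\delta z}W(z)\,dz,\qquad M(a)=\int W(z+a)^\dagger W(z)\,dz .$$

Then $O=\langle u_s,T_\delta u_i^*\rangle$, so that

$$|O|^2\le\langle u_i^*,T_\delta^\dagger T_\delta\,u_i^*\rangle,\qquad T_\delta^\dagger T_\delta=\int_{-L}^{L}e^{i\delta a}M(a)\,da .\tag{17}$$

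We split the last integral at $|a|=\ell=L/(4N)$.

For the part $|a|\le\ell$, put $\chi(z)=\|u_p(z)u_i(z)\|_2$, which is at least $\|W(z)u_i^*\|$. By (7), $\int\chi^2dz\le k_i\le2k_r$. This part contributes to (17) at most

$$\iint_{|z-z'|\le\ell}\chi(z)\chi(z')\,dz\,dz'\le2\ell\int\chi^2dz\le4k_r\ell .$$

It adds at most $1/N$ to $\sigma$, and hence at most 1 to $G$.

Call the other part $A_\delta$. Its contribution to (17) is at most the Hilbert-Schmidt norm $\|A_\delta\|_{\rm HS}$, which no longer involves the collection modes. The kernel of $U_j(a)$ has constant modulus $k_j/(2\pi|a|)$, so

$$\|W(z)^\dagger W(z')\|_{\rm HS}\le\frac{k_s}{2\pi|z-z'|},\qquad\|W(z)W(z')^\dagger\|_{\rm HS}\le\frac{k_i}{2\pi|z-z'|}.\tag{18}$$

We apply these bounds to

$$\|M(a)\|_{\rm HS}^2=\iint{\rm Tr}\big[W(z')^\dagger W(z'+a)W(z+a)^\dagger W(z)\big]\,dz\,dz' .$$

Pairing the first two and the last two operators bounds the modulus of the trace by $k_s^2/(4\pi^2a^2)$. Moving the first operator to the end and pairing again bounds it by $k_i^2/[4\pi^2(z-z')^2]$. Both orderings are trace class by (18), so their traces agree. Taking the smaller bound,

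$$\|M(a)\|_{\rm HS}^2\le\frac L{4\pi^2}\int_{\mathbb R}\min\Big(\frac{k_s^2}{a^2},\frac{k_i^2}{\zeta^2}\Big)d\zeta=\frac{Lk_sk_i}{\pi^2|a|}.$$

Parseval's identity now gives

$$\int_{\mathbb R}\|A_\delta\|_{\rm HS}^2\,d\delta=2\pi\int_{\ell<|a|<L}\|M(a)\|_{\rm HS}^2\,da\le\frac4\pi Lk_sk_i\ln(4N).$$

The band has length $2\pi N/L$ in $\delta$, and $G=(2\pi k_r)^{-1}\int|O|^2d\delta$ over the band. By Cauchy-Schwarz, $A_\delta$ adds at most $\sqrt{8k_sk_iN\ln(4N)}/(2\pi k_r)$ to $G$. Since $k_sk_i/k_r^2=1/[r(1-r)]$, this proves (16).

As an illustration, take the material, length and wavelengths of [1]. We assume $d_{\rm eff}=15$ pm/V, indices $(n_p,n_s,n_i)=(2.23,2.17,2.14)$ and $\Delta\nu_0\approx0.1$ THz. Then $r=0.66$, $S_0\approx1.5\times10^8$ s$^{-1}$ THz$^{-1}$ mW$^{-1}$ and $R_0\approx1.5\times10^7$ s$^{-1}$ mW$^{-1}$.

The S, C and L telecom bands together correspond to $N\approx200$, with collinear phase matching placed at their short-wavelength edge. The pump waists are 0.62 mm and 22 μm, and the largest internal idler angle is 62 mrad. A crystal aperture of about 8 mm by 1 mm accommodates the beams. Taking $y$ along the optic axis keeps the tilted beams free of birefringent walk-off.

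Equation (9) gives $G>4.3$, or about $6\times10^7$ pairs s$^{-1}$ mW$^{-1}$, and the limiting heralding bounds (12) are 0.54 and 0.84. The mean spectral brightness is about $3\times10^6$ s$^{-1}$ THz$^{-1}$ mW$^{-1}$. This is the value measured in [1], predicted here over 200 times the bandwidth. These figures are estimates: they exclude optical loss and the variation of material parameters across the band.

## 4. Conclusions

A sheet-like pump and frequency-dependent collection raise the fiber-coupled pair rate of one periodically poled crystal to at least $0.31\sqrt N$ times the ceiling for all fixed collection modes. The design keeps the bidirectional entangling scheme of [1], and its heralding efficiency does not vanish as $N$ grows. For a fixed band, $N$ is proportional to $L$, so the rate grows as $\sqrt L$ instead of saturating.

For periodic poling, the order $\sqrt N$ is optimal over all beams. For arbitrary poling, the exponent is optimal, but we have not determined whether the factor $\sqrt{\ln N}$ in (16) can be removed. The best constant is also open. An experimental test will depend mainly on building the dispersive collection optics with low loss.

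**References**

1. S. Sauge, M. Swillo, M. Tengner and A. Karlsson, Opt. Express **16**, 9701 (2008).
2. M. Hentschel, H. Hübel, A. Poppe and A. Zeilinger, Opt. Express **17**, 23153 (2009).
3. G. D. Boyd and D. A. Kleinman, J. Appl. Phys. **39**, 3597 (1968).
4. D. Ljunggren and M. Tengner, Phys. Rev. A **72**, 062301 (2005).
5. R. S. Bennink, Phys. Rev. A **81**, 053805 (2010); arXiv:1003.3810.
6. J.-L. Smirr *et al.*, arXiv:1108.5884.
7. C. Sevilla-Gutiérrez, V. R. Kaipalath and F. Steinlechner, arXiv:2602.23238.
8. C. Sevilla-Gutiérrez, P. S. Chauhan, V. R. Kaipalath and F. Steinlechner, arXiv:2606.23836.
9. M. Hendrych, X. Shi, A. Valencia and J. P. Torres, arXiv:0807.4063.
10. K. G. Katamadze, N. A. Borshchevskaya, I. V. Dyakonov, A. V. Paterova and S. P. Kulik, arXiv:1504.07760.
11. D. Kuizenga, Appl. Phys. Lett. **21**, 570 (1972); T. Freegarde *et al.*, J. Opt. Soc. Am. B **14**, 2010 (1997).
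12. A. Villar, A. Stolk, A. Lohrmann and A. Ling, arXiv:1907.13352.
13. M. W. Mitchell, arXiv:0807.3533.
14. H. E. Kondakci and A. F. Abouraddy, Nat. Photonics **11**, 733 (2017).
15. T. Ozawa and Y. Tsutsumi, Differential Integral Equations **11**, 201 (1998); D. Foschi, J. Eur. Math. Soc. **9**, 739 (2007).
16. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973); D. Cordero-Erausquin, M. Fradelizi and B. Maurey, J. Funct. Anal. **214**, 410 (2004).
17. R. S. Strichartz, Trans. Amer. Math. Soc. **148**, 461 (1970); W. Littman, Proc. Sympos. Pure Math. **23**, 479 (1973).
18. R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, J. Eur. Math. Soc. **16**, 1507 (2014).
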